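# The limits of data-driven tuning for integrated volatility estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every jump-robust estimator of integrated volatility decides, explicitly or not, which large increments are jumps and which are bursts of volatility. The available rate theory assumes bounded volatility, which makes this decision asymptotically easy. We drop that assumption and determine how far the decision can be left to the data. For jumps of any activity $\alpha\in[0,2)$, and for volatility in a Besov-type scale running from bounded processes to singular measures, we find the minimax rate up to logarithmic factors. We then give a necessary and sufficient condition for one estimator to attain prescribed rate exponents over an arbitrary family of these models. Whenever the condition holds, a truncated realized variation with a data-driven local threshold attains them. A tuning-free version is efficient for a large class of unbounded volatilities, and has the best exponent on every model among estimators that are rate-optimal for Lévy processes. In general, robustness to jumps has a polynomial cost: an estimator with uniform rate $n^{-1/2}$ under Lévy jumps of finite variation cannot improve on $n^{-1/3}$ over continuous martingales with bounded expected quarticity. This cost disappears when the process is held fixed: along dyadic sample sizes, a single estimator attains every minimax exponent.

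**Keywords:** Adaptive estimation; high-frequency data; integrated volatility; minimax rates; volatility bursts.

## 1. Introduction

Estimating the continuous part of the quadratic variation of a log-price $X$, its integrated volatility, is one of the basic tasks of high-frequency statistics. When $X$ can jump, the standard tool is the truncated realized variation (TRV) of Mancini (2001, 2009),
$$\mathrm{TRV}_n(\varepsilon)=\sum_{i=1}^n(\Delta_i^nX)^2\,\mathbf 1_{\{|\Delta_i^nX|\le\varepsilon\}},$$
where $\Delta_i^nX$ is the $i$th increment of $X$ on a grid of step $h=1/n$. The threshold $\varepsilon$ has to be supplied by the user. Bipower variation (Barndorff-Nielsen and Shephard, 2004) needs no such input, but is not efficient.

For bounded volatility the theory is well developed. TRV is efficient when the jump activity $\alpha$ is below 1 (Jacod, 2008). Jacod and Reiss (2014) showed that the minimax rate has exponent $\min\{1/2,1-\alpha/2\}$, and Liu (2026) sharpened their lower bound to $n^{-(1-\alpha/2)}$ for $\alpha>1$. Larger exponents require more structure, such as stable-like small jumps (Jacod and Todorov, 2014; Boniece, Figueroa-López and Han, 2024).

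On the choice of $\varepsilon$, Figueroa-López and Mancini (2019) derived thresholds minimizing the mean squared error, while Lee and Mykland (2008) and Corsi, Pirino and Renò (2010) scale thresholds by local volatility estimates. Our starting point is the work of Boniece, Figueroa-López and Han (2023). They compute uniform and local thresholds from the data by a fixed-point iteration, and prove efficiency for càdlàg volatility and $\alpha<1$.

These results assume that the volatility is at least locally bounded. The increments of the continuous part are then $O(\sqrt{h\log(1/h)})$, and a threshold just above this level gives the best exponent for every $\alpha$. At the level of exponents, there is nothing to tune. The difficulty met in practice is of another kind: Christensen, Oomen and Podolskij (2014) find that many returns classified as jumps are short bursts of volatility. In multifractal models (Bacry, Delour and Muzy, 2001) a spot volatility does not even exist. Tests against such models are available (Duvernet, Robert and Rosenbaum, 2010; Aït-Sahalia and Jacod, 2018), but we know of no minimax or adaptation theory for jump-robust estimation beyond bounded volatility.

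In this work we develop one. A model $\lambda=(s,p,\alpha)$ specifies the smoothness $s$ and integrability $p$ of the volatility, together with the jump activity. With $\tau=sp+p-1$, we show that its minimax exponent is
$$\kappa(s,p,\alpha)=\min\Big\{\frac12,\ \frac{\tau}{2p-2},\ 1-\frac\alpha2,\ \frac{\tau(2-\alpha)}{2p-\alpha}\Big\}.$$
Our main result is that one estimator can attain exponents $a(\lambda)$ on a family of models if and only if
$$\min\{a(\lambda),a(\lambda')\}\le\kappa(s,p,\alpha')\quad\text{for all }\lambda=(s,p,\alpha),\ \lambda'=(s',p',\alpha')\text{ in the family}.$$
The right side belongs to the hybrid model with the volatility of $\lambda$ and the jumps of $\lambda'$. Necessity holds for all estimators, and sufficiency is proved with a locally truncated variation. So, in terms of exponents, data-driven truncation achieves everything that any estimator can achieve.

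The upper bounds rest on a maximal inequality (Lemma B.1) showing that recent squared returns dominate the current variance, under arbitrary leverage and with no bound on the volatility. The lower bounds make the confusion between jumps and bursts exact. We borrow the selection rule of Lepski (1990) and the enumeration idea of Gold (1967). That adaptation is governed by pairs of models is familiar from the theory of Cai and Low (2005) for Gaussian white noise.

Section 2 describes the models and the estimators. Section 3 states the results, and Section 4 gives examples. Proofs and auxiliary lemmas are in Appendices A and B.

## 2. Framework and setting

On a filtered probability space satisfying the usual conditions, consider
$$X_t=X_0+\int_0^tb_u\,du+M_t+\int_0^t\!\!\int x\,\big(\mu(du,dx)-F_u(dx)\,du\big),\qquad t\in[0,1].\tag{2.1}$$
Here $M$ is a continuous local martingale with $M_0=0$, and $\mu$ is the jump measure of $X$, with compensator $F_u(dx)\,du$. The target is $C_1$, where $C=\langle M\rangle$. We do not assume that $C$ is absolutely continuous.

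We observe $X$ at the times $t_i=ih$, $0\le i\le n$. For a process $Z$ we write $\Delta_i^mZ=Z_{i/m}-Z_{(i-1)/m}$, with $\Delta_i^mZ=0$ for $i\le0$. A *model* is a triple $\lambda=(s,p,\alpha)$ with
$$1\le p<\infty,\qquad \frac1p-1<s\le\frac1p,\qquad 0\le\alpha<2,\tag{2.2}$$
so that $\tau=sp+p-1\in(0,p]$. For $A\ge2$, let $\mathcal S_A(\lambda)$ be the class of processes (2.1) satisfying the following conditions.

**Assumption 2.1.**

(i) $|b_t|\le A$ and $\int(|x|^\alpha\vee x^2)\,F_t(dx)\le A$ for all $t$.

(ii) There is a continuous adapted process $G$ with $G_0=0$ such that $C-G$ is $A$-Lipschitz and
$$\sum_{i=1}^m\mathbb E\,|\Delta_i^mG-\Delta_{i-1}^mG|^p\le A\,m^{-\tau}\qquad\text{for all }m\ge1.\tag{2.3}$$

No independence is assumed between the components of $X$. Condition (2.3) is a Besov-type condition of smoothness $s$ on the derivative of $G$; see Rosenbaum (2009) for related descriptions of Besov spaces. It covers three situations.

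- *Bounded volatility.* Take $G=0$. In particular, $\mathcal S_A(\lambda)$ contains the class $\mathcal L_A(\alpha)$ of Lévy processes satisfying (i) and $C_1\le A$.
- *Unbounded volatility.* If $G_t=\int_0^tg_u\,du$, with $g=0$ on $(-\infty,0)$, Jensen's inequality gives
$$\sum_{i=1}^m|\Delta_i^mG-\Delta_{i-1}^mG|^p\le m^{1-p}\int_0^1|g_t-g_{t-1/m}|^p\,dt.\tag{2.4}$$
Thus, when $dC_t=\sigma_t^2dt$, a bound on $\mathbb E\int_0^1|\sigma_t|^{2p}dt$ gives $s=0$. A burst $\sigma_t^2=|t-t^*|^{-\gamma}$ with $0<\gamma<1$ has $p=1$ and $s=1-\gamma$.
- *Singular volatility.* A scaling bound $\mathbb E(C_{t+u}-C_t)^p\le2^{-p}Au^{1+\tau}$ implies (2.3) with $G=C$. Multifractal models satisfy such bounds with $s<0$.

We now define the estimators. Fix positive integers $k=k_n$ with $\log n\ll k_n\lesssim(\log n)^2$, and put $r_n=k_n^2h$. For a *floor* $\rho>0$, set
$$\hat c_n(i)=\frac1{k_nh}\sum_{j=i-k_n}^{i-1}(\Delta_j^nX)^2,\qquad B_n(i;\rho)=\sqrt{\rho+r_n\hat c_n(i)},$$
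$$\widehat C_n(\rho)=\sum_{i=1}^n(\Delta_i^nX)^2\,\mathbf 1_{\{|\Delta_i^nX|\le B_n(i;\rho)\}}.\tag{2.5}$$
The sequence $k_n$ is the same for all models. Only the floor will be tuned.

An estimator $T_n$ is a measurable function of the observations. We say that it *has exponent* $a>0$ on $\mathcal S(\lambda)$ if, for all $A\ge2$ and $\eta>0$,
$$\sup_{X\in\mathcal S_A(\lambda)}\mathbb P\big(|T_n-C_1|>n^{-a+\eta}\big)\to0.$$
Exponents on $\mathcal L(\alpha)$ are defined in the same way.

We write $a_n\lesssim b_n$ for $a_n=O(b_n)$, $a_n\ll b_n$ for $a_n=o(b_n)$, and $\xrightarrow{st}$ for stable convergence in law. We use the conventions $|y|^0=\mathbf 1_{\{y\ne0\}}$ and $\tau/0=\infty$.

## 3. Main results

### 3.1. Optimal rates

Define
$$\chi(\lambda)=\min\Big\{1-\frac\alpha2,\ \frac{\tau(2-\alpha)}{2p-\alpha}\Big\},\qquad\kappa(\lambda)=\min\Big\{\frac12,\ \frac\tau{2p-2},\ \chi(\lambda)\Big\}.\tag{3.1}$$
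We say that $X$ has *finite quarticity* if $C_t=\int_0^t\sigma_u^2\,du$ with $\int_0^1\sigma_u^4\,du<\infty$ a.s. In that case we call $T_n$ *efficient* at $X$ if
$$\sqrt n\,(T_n-C_1)\xrightarrow{st}\mathcal N\Big(0,\,2\int_0^1\sigma_t^4\,dt\Big).\tag{3.2}$$

**Theorem 3.1.** *Fix $\lambda$ and $A\ge2$, and let $\rho_n=n^{-2\tau/(2p-\alpha)}\vee r_n$.*

(i) *We have*
$$\sup_{X\in\mathcal S_A(\lambda)}\mathbb E\,|\widehat C_n(\rho_n)-C_1|\lesssim k_n^2\,n^{-\kappa}.$$
*The factor $k_n^2$ can be omitted if $\kappa<\min\{1/2,1-\alpha/2\}$, and also if $\chi>1/2$ and $s>0$.*

(ii) *For some $c>0$,*
$$\liminf_{n\to\infty}\ \inf_{T_n}\ \sup_{X\in\mathcal S_A(\lambda)}\mathbb P\big(|T_n-C_1|\ge cn^{-\kappa}\big)\ge\frac1{16}.$$

(iii) *If $\chi>1/2$, then $\widehat C_n(\rho_n)$ is efficient at every $X\in\mathcal S_A(\lambda)$ with finite quarticity.*

The terms $1/2$ and $1-\alpha/2$ in (3.1) are those known for bounded volatility. The term $\tau/(2p-2)$ appears because a singular volatility can be carried by few increments. The remaining term measures the confusion between jumps and bursts.

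Two propositions underlie all our results. Let $J$ be the sum of the jumps of $X$ if $\alpha\le1$, and the compensated sum if $\alpha>1$. Put $Y=X-J$, and define the oracle and the error function
$$V_n=\sum_{i=1}^n(\Delta_i^nY)^2,\qquad\psi_n(\rho)=\rho^{1-\alpha/2}+n^{-\tau}\rho^{1-p}.\tag{3.3}$$

**Proposition 3.2.** *There are $K$ and $n_0$ such that, for all $X\in\mathcal S_A(\lambda)$ and $n\ge n_0$,*
$$\mathbb E\,\Theta_n\le K,\qquad\text{where}\quad\Theta_n=\sup_{r_n\le\rho\le1}\frac{|\widehat C_n(\rho)-V_n|}{\psi_n(\rho)}.\tag{3.4}$$

The first term of $\psi_n$ accounts for retained jumps and the second for discarded volatility. Since the supremum is inside the expectation, (3.4) applies to a floor that depends on the data in any way.

**Proposition 3.3.** *For each $\lambda=(s,p,\alpha)$ there are $c>0$ and processes $X^{0,n}$, $X^{1,n}$ with the following properties.*

(i) *$X^{0,n}\in\mathcal L_2(\alpha)$ is a Brownian motion plus a compound Poisson process with Gaussian jumps.*

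(ii) *$X^{1,n}=\int\sigma\,dW$ belongs to $\mathcal S_2(s,p,\alpha')$ for every $\alpha'$. Its volatility $\sigma\ge1$ is smooth and independent of $W$. If $s=0$, then $\mathbb E\int_0^1\sigma_t^{2p}dt\le2$.*

(iii) *We have*
$$\liminf_{n\to\infty}\ \inf_{T_n}\ \max_{j=0,1}\ \mathbb P\big(|T_n(X^{j,n})-C_1(X^{j,n})|\ge cn^{-\chi(\lambda)}\big)\ge\frac1{16}.$$

Each of these processes satisfies the usual assumptions of the literature. Only the bound on $\sigma$ fails to be uniform in $n$.

### 3.2. Tuning-free thresholds

Taking the smallest floor gives the estimator $\widehat C_n^\circ=\widehat C_n(r_n)$. Its thresholds $\sqrt{r_n(1+\hat c_n(i))}$ use no information about the model.

**Theorem 3.4.** *Let $\lambda=(s,p,\alpha)$, and put $\kappa^\circ=\min\{1/2,\,1-\alpha/2,\,sp\}$.*

(i) *If $s>0$, then $\sup_{X\in\mathcal S_A(\lambda)}\mathbb E|\widehat C_n^\circ-C_1|\lesssim k_n^2n^{-\kappa^\circ}$. Hence $\widehat C_n^\circ$ has the minimax exponent whenever $sp\ge\kappa(\lambda)$, and in particular for every $\alpha$ when $sp\ge1/2$.*

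(ii) *If $sp>1/2$ and $\alpha<1$, every $X\in\mathcal S_A(\lambda)$ has finite quarticity and $\widehat C_n^\circ$ is efficient at $X$. If also $C_1>0$ a.s., then*
$$(\widehat C_n^\circ-C_1)\Big(\frac23\sum_{i=1}^n(\Delta_i^nX)^4\mathbf 1_{\{|\Delta_i^nX|\le B_n(i;r_n)\}}\Big)^{-1/2}\xrightarrow{st}\mathcal N(0,1).$$

(iii) *Suppose an estimator has the optimal exponent $\min\{1/2,1-\alpha'/2\}$ on $\mathcal L(\alpha')$ for every $\alpha'$. Then any exponent it has on $\mathcal S(\lambda)$ is at most $\kappa^\circ$. In particular, it has no positive exponent there if $s\le0$.*

By (i), $\widehat C_n^\circ$ satisfies the hypothesis of (iii). It is therefore the best such estimator on all models at once.

**Remark 3.5.** The proofs need $k_n\gg\log n$, which makes the thresholds conservative. We make no claim about the best constants in small samples.

### 3.3. Data-driven thresholds

One may prefer to give up accuracy under very active jumps in exchange for accuracy under irregular volatility. The next theorem describes all such exchanges.

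**Theorem 3.6.** *Let $\Lambda$ be any set of models and let $a:\Lambda\to(0,\infty)$. The following are equivalent.*

(i) *Some estimator has exponent $a(\lambda)$ on $\mathcal S(\lambda)$ for every $\lambda\in\Lambda$.*

(ii) *For all $\lambda=(s,p,\alpha)$ and $\lambda'=(s',p',\alpha')$ in $\Lambda$,*
$$\min\{a(\lambda),a(\lambda')\}\le\kappa(s,p,\alpha').\tag{3.5}$$

(iii) *There is a data-driven floor $\hat\rho_n$ such that $\widehat C_n(\hat\rho_n)-C_1=O_P(k_n^3n^{-a(\lambda)})$, uniformly over $\mathcal S_A(\lambda)$, for every $\lambda\in\Lambda$ and $A\ge2$.*

The floor in (iii) is explicit. For $z\ge0$, put
$$w(z)=\sup\Big\{\frac{2z}{2-\alpha'}:\ \lambda'\in\Lambda,\ a(\lambda')\ge z\Big\},\qquad\sup\emptyset=0.$$
For integers $0\le j\le\log n$, let $\rho^{(j)}=n^{-w(j/\log n)}\vee r_n$. Then $\hat\rho_n=\rho^{(\hat\jmath)}$, where
$$\hat\jmath=\max\big\{j:\ |\widehat C_n(\rho^{(j)})-\widehat C_n(\rho^{(l)})|\le k_n^3e^{-l}\ \text{ for all }l\le j\big\}.\tag{3.6}$$

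**Corollary 3.7.**

(i) *For every estimator $T_n$ there is a data-driven floor $\hat\rho_n$ such that, on each model, $\widehat C_n(\hat\rho_n)$ has every exponent that $T_n$ has.*

(ii) *If some estimator has exponent $1/2$ on all models in a set $\Lambda$, then so does $\widehat C_n(\rho_n)$ for a deterministic sequence $\rho_n$.*

Thus choosing the floor from the data is useful when different accuracies are sought on different models. It cannot produce a larger domain for the exponent $1/2$ than deterministic floors do.

### 3.4. Fixed processes

Most limit theorems in this area hold the process fixed as $n\to\infty$. In that sense, the restriction (3.5) disappears.

**Theorem 3.8.** *Let $n$ run through the powers of 2. There is one estimator $T_n^\star$ such that, for all $\lambda$, $A$ and $X\in\mathcal S_A(\lambda)$:*

(i) *almost surely, $T_n^\star-C_1=O(n^{-\kappa(\lambda)+\eta})$ for every $\eta>0$;*

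(ii) *if $\chi(\lambda)>1/2$ and $X$ has finite quarticity, then $T_n^\star$ is efficient at $X$.*

**Remark 3.9.** The estimator $T_n^\star$ judges each candidate floor by its record at coarser sampling frequencies. It is an existence result and is not meant for use. Together with Theorem 3.6, it shows that a limit theorem for each fixed process does not by itself establish that a tuning problem has been solved.

## 4. Examples

**A single burst.** Let $X=\int\sigma\,dW$ with $\sigma_t^2=t^{-2/5}$. Here $(s,p)=(3/5,1)$, so $\widehat C_n^\circ$ is efficient. It remains so after adding jumps satisfying Assumption 2.1(i) with $\alpha<1$.

Compare a uniform threshold with $\varepsilon^2\le16h^{0.98}\sum_i(\Delta_i^nX)^2$. This includes the uniform fixed-point estimator in the simulations of Boniece, Figueroa-López and Han (2023). Let $t^*$ be the grid point nearest to $cn^{-1/20}$. The increments in $[0,t^*]$ contribute at most $nt^*\varepsilon^2$ to TRV. For small $c$, this is below $C_{t^*}/2$ with probability tending to one. The other increments contribute at most $C_1-C_{t^*}+O_P(n^{-1/2})$. The error is therefore at least of order $C_{t^*}$, that is, $n^{-3/100}$. So local thresholds can improve the rate of convergence itself.

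**The cost of robustness.** Realized variance has uniform rate $n^{-1/2}$ over continuous martingales with $\mathbb E\int_0^1\sigma_t^4dt\le2$. The estimator of Jacod and Reiss (2014, Theorem 3.3) has the same rate over $\mathcal L_2(1)$. Since $\chi(0,2,1)=1/3$, Proposition 3.3 shows that no estimator has error $o_P(n^{-1/3})$ uniformly over both classes.

**Two incompatible models.** The models $(0,4,1/2)$ and $(1,1,9/10)$ both have minimax exponent $1/2$. Their hybrid has $\kappa(0,4,9/10)=33/71<1/2$. Hence no estimator has exponent $1/2$ on both.

## Appendix A. Proofs

The constant $K$ may vary between occurrences and depends only on $\lambda$, $A$ and the sequence $(k_n)$. We take $n$ large in terms of the same quantities. Write $\mathbb E_i$ and $\mathbb P_i$ for conditioning on $\mathcal F_{t_i}$, and set
$$\xi_i=(\Delta_i^nX)^2,\quad v_i=\Delta_i^nC,\quad u_i=\Delta_i^nY,\quad y_i=\Delta_i^nJ,\quad B_i=B_n(i;\rho),$$
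$$M_i^*=\sup_{t_{i-1}\le t\le t_i}|M_t-M_{t_{i-1}}|,\qquad\Gamma_i=\{M_i^*\ge B_i/4\},\qquad\hat\xi_i=\xi_i\mathbf 1_{\{\xi_i\le B_i^2\}}.$$

Taking $m=1$ in (2.3) gives $\mathbb EC_1\le2A$, so $M$ is square integrable and $\mathbb E\sum_i\xi_i\le K$. Since $h\sum_i\hat c_n(i)\le\sum_i\xi_i$, we obtain the first of the estimates
$$h\sum_i\mathbb E(1+\hat c_n(i))\le K,\qquad\mathbb E_{i-1}|y_i|^\alpha\le Kh,\qquad|u_i-\Delta_i^nM|\le2Ah\le B_i/4,\tag{A.1}$$
where $\rho\ge r_n$. The second follows from subadditivity when $\alpha\le1$. When $\alpha>1$, it follows from the Burkholder–Davis–Gundy (BDG) inequality and $(\sum x_j^2)^{\alpha/2}\le\sum|x_j|^\alpha$. The third uses $\int|x|F_t(dx)\le A$ when $\alpha\le1$.

We also use the central limit theorem for realized variance (Jacod and Protter, 2012, Theorem 5.4.2): for a continuous Itô semimartingale with a.s. square-integrable drift and finite quarticity, realized variance satisfies (3.2). This applies to $V_n$ whenever $X$ has finite quarticity.

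**Proof of Proposition 3.2.** Let
$$\Xi_i=B_i^{2-\alpha}|y_i|^\alpha+(M_i^*)^2\mathbf 1_{\Gamma_i}.$$
For $\rho\ge r_n$ we have $B_i^2\le\rho(1+\hat c_n(i))$, so
$$\sum_iB_i^{2-\alpha}|y_i|^\alpha\le\rho^{1-\alpha/2}\sum_i(1+\hat c_n(i))|y_i|^\alpha.$$
The last sum does not depend on $\rho$. Its mean is at most $K$ by (A.1), because $\hat c_n(i)$ is $\mathcal F_{t_{i-1}}$-measurable. Together with Lemma B.2, this gives
$$\mathbb E\sup_{r_n\le\rho\le1}\ \frac1{\psi_n(\rho)}\sum_i\Xi_i\le K.\tag{A.2}$$

Each index $i$ falls into one of three cases.

1. $\Gamma_i$ fails and $|y_i|\le B_i/2$. Then $|u_i|\le B_i/2$, the increment is retained, and $\hat\xi_i-u_i^2=2u_iy_i+y_i^2$.
2. $\Gamma_i$ fails and $|y_i|>B_i/2$. Then $|u_i|\le B_i/2$ and $|\hat\xi_i-u_i^2|\le B_i^2\le4B_i^{2-\alpha}|y_i|^\alpha$.
3. $\Gamma_i$ holds. Then $B_i\le4M_i^*$ and $|u_i|\le2M_i^*$, so $|\hat\xi_i-u_i^2|\le16(M_i^*)^2$.

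Suppose $\alpha\le1$. In the first case $B_i|y_i|\le B_i^{2-\alpha}|y_i|^\alpha$. Checking the three cases gives
$$|\hat\xi_i-u_i^2|\le K\Xi_i,\qquad\big|\Delta_i^nX\,\mathbf 1_{\{\xi_i\le B_i^2\}}-u_i\big|\le K\Xi_i/B_i.\tag{A.3}$$
The first inequality and (A.2) prove (3.4). The second is needed later.

Suppose $\alpha>1$. Let $\bar m_i$ be the increment of $M$ over $[t_{i-1},t_i]$, stopped when $|M_t-M_{t_{i-1}}|$ reaches $B_i/4$. Put $\bar u_i=\bar m_i+\int_{t_{i-1}}^{t_i}b_t\,dt$. Then $|\bar u_i|\le B_i/2$, and $\bar u_i=u_i$ outside $\Gamma_i$. In the first case $y_i^2\le B_i^{2-\alpha}|y_i|^\alpha$. In the other two,
$$|2\bar u_iy_i|\le B_i|y_i|\le B_i^2+B_i^{2-\alpha}|y_i|^\alpha\le K\Xi_i.$$
Hence
$$|\hat\xi_i-u_i^2-2\bar u_iy_i|\le K\Xi_i.\tag{A.4}$$
Jacod and Reiss (2014, Section 4.2) use a similar inequality for uniform thresholds.

The products $\bar m_iy_i$ are martingale differences, since a stopped continuous martingale is orthogonal to $J$. Burkholder's inequality and (A.1) give
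$$\mathbb E\Big|\sum_i\bar m_iy_i\Big|^\alpha\le K\sum_i\mathbb E\big[B_i^\alpha|y_i|^\alpha\big]\le K\rho^{\alpha/2}.$$
The drift contributes at most $Ah\sum_i\mathbb E|y_i|\le K\sqrt h$. Thus $\mathbb E|\sum_i\bar u_iy_i|\le K\sqrt\rho$ for each fixed $\rho\in[r_n,1]$.

Let $\mathcal R$ consist of $1$ and the numbers $2^lr_n<1$, $l\ge0$. Then
$$\mathbb E\max_{\rho\in\mathcal R}\frac{|\sum_i\bar u_iy_i|}{\psi_n(\rho)}\le K\sum_{\rho\in\mathcal R}\rho^{(\alpha-1)/2}\le K.$$
With (A.2) and (A.4), this proves (3.4) for the supremum over $\mathcal R$. Finally, $\widehat C_n(\rho)$ is nondecreasing in $\rho$, and $\psi_n$ varies by a factor of at most $2^p$ between consecutive points of $\mathcal R$. The bound therefore extends to all of $[r_n,1]$. ∎

**Proof of Proposition 3.3.** Put $x=n^{-\min\{1/2,\,\tau/(2p-\alpha)\}}$, so that $x^{2-\alpha}=n^{-\chi}$. Let $c\in(0,1]$ be a small constant.

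Let $X^{0,n}$ be a standard Brownian motion plus an independent compound Poisson process with intensity $x^{-\alpha}$ and jump law $\mathcal N(0,cx^2)$. Its Lévy measure satisfies
$$\int(|z|^\alpha\vee z^2)F(dz)\le x^{-\alpha}(x^\alpha+x^2)\le2,$$
which proves (i).

Let $N_1,\dots,N_n$ be independent Poisson variables with mean $\pi_n=x^{-\alpha}h\le n^{-(1-\alpha/2)}$. Take them $\mathcal F_0$-measurable and independent of $W$. Fix an integer $L\ge1$ with $(L+1)(1-\alpha/2)>1$. Let $g$ be the function of Lemma B.4 with weights $q_i=cx^2(N_i\wedge L)$, and define $X^{1,n}$ by $\sigma^2=1+g$.

If $x=n^{-1/2}$, then $g\le cL\|\phi\|_\infty\le1$ for small $c$, and Assumption 2.1(ii) holds with $G=0$. Otherwise $x^{2p-\alpha}=n^{-\tau}$, and we take $G_t=\int_0^tg_u\,du$. A Poisson variable with mean $\pi$ has $p$th moment at most $K(\pi+\pi^p)$, so
$$\sum_i\mathbb Eq_i^p\le Kc^px^{2p}\,n\pi_n=Kc^pn^{-\tau}.$$
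If $m<n$, each $\Delta_l^mG$ is bounded by $cx^2$ times a sum of at most $3n/m$ of the $N_i$. When $s<0$, that is $\tau<p-1$, this gives
$$\sum_l\mathbb E(\Delta_l^mG)^p\le Kc^p\big(x^{2p-\alpha}+x^{(2-\alpha)p}m^{1-p}\big)\le Kc^pm^{-\tau}.$$
Lemma B.4 now yields (2.3) with $A=2$ for small $c$. When $s=0$, we also have $\mathbb E\int_0^1g_t^p\,dt\le Kn^{p-1}\sum_i\mathbb Eq_i^p\le Kc^p$. This proves (ii).

For (iii), let $Z_i$ be independent standard normal variables, independent of the $N_i$. The increments and the target of the two processes have the same joint laws as
$$\Big(\big(Z_i\sqrt{h+cx^2N_i}\big)_i,\ 1\Big)\qquad\text{and}\qquad\Big(\big(Z_i\sqrt{h+q_i}\big)_i,\ 1+\sum_iq_i\Big),$$
respectively. Consider the event on which $\max_iN_i\le L$ and $\sum_iN_i\ge x^{-\alpha}/2$. The first condition fails with probability at most $n\pi_n^{L+1}\to0$. The second has probability at least $1/8$ by the Paley–Zygmund inequality, since $\sum_iN_i$ is Poisson with mean $x^{-\alpha}\ge1$.

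On this event the two samples coincide and the targets differ by at least $cn^{-\chi}/2$. Any estimator then misses one of the targets by at least $cn^{-\chi}/4$. ∎

**Proof of Theorem 3.1.** Since $\rho_n^{p-\alpha/2}\ge n^{-\tau}$,
$$\psi_n(\rho_n)\le2\rho_n^{1-\alpha/2}=2\max\big\{n^{-\tau(2-\alpha)/(2p-\alpha)},\ r_n^{1-\alpha/2}\big\}\le2k^2n^{-\chi}.$$
Let $\omega$ be as in Lemma B.3. We have $\omega\ge\kappa$, because $(2-\alpha)/(2p-\alpha)\le1/p$. Proposition 3.2 and Lemma B.3 give the bound in (i).

Logarithms enter only through $r_n^{1-\alpha/2}$, and through $n^{-1/2}\log n$ when $\omega=1/2$. Both terms are $o(n^{-\kappa})$ if $\kappa<\min\{1/2,1-\alpha/2\}$. If $\chi>1/2$ and $s>0$, the first is $o(n^{-1/2})$ and $\omega>1/2$. This completes (i). If $\chi>1/2$, then $\widehat C_n(\rho_n)-V_n=o_P(n^{-1/2})$, which gives (iii).

For (ii), the exponent $\chi$ is covered by Proposition 3.3. For the other two exponents we use the following fact. Suppose two vectors of independent centered normal variables differ only in $\ell$ variances, each by a factor in $[1,1+\ell^{-1/2}]$. Their Kullback–Leibler divergence is then at most $1/4$, so their total variation distance is below $1/2$. Consequently, under one of the two laws, any estimator errs by half the distance between the targets with probability at least $1/4$.

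Applied to $X=\sqrt\vartheta\,W$ with $\vartheta\in\{1,1+n^{-1/2}\}$, this gives the exponent $1/2$.

The exponent $\tau/(2p-2)$ is smaller than $1/2$ only if $s<0$. In that case let $\ell=\lceil n^{\tau/(p-1)}\rceil\le n$ and $\vartheta\in\{1,1+\ell^{-1/2}\}$. In Lemma B.4, take $q_i=c\vartheta/\ell$ at the indices $i=\lceil jn/\ell\rceil$, $1\le j\le\ell$, and $q_i=0$ elsewhere. Then $\sum_iq_i^p\le Kc^pn^{-\tau}$. For $m<n$ we have $\Delta_l^mG\le Kc(m^{-1}+\ell^{-1})$ and $G_1\le2c$, so
$$\sum_l(\Delta_l^mG)^p\le Kc^p(m^{1-p}+\ell^{1-p})\le Kc^pm^{-\tau}.$$
For small $c$, both processes $\int\sqrt{1+g}\,dW$ therefore belong to $\mathcal S_2(\lambda)$. Their targets differ by $c\ell^{-1/2}$, and the fact above applies. ∎

**Proof of Theorem 3.4.** We have $\psi_n(r_n)\le k^2n^{-(1-\alpha/2)}+n^{-sp}$. If $s>0$, then $\tau/(2p-2)>1/2$, and $\tau/p\ge sp$ because $sp\le1$. So $\omega\ge\min\{sp,1/2\}$, and (i) follows from Proposition 3.2 and Lemma B.3.

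In (ii) we have $\omega>1/2$, so the quarticity is finite by Lemma B.3. By (A.2) and (A.3),
$$\sum_i|\hat\xi_i-u_i^2|=o_P(n^{-1/2}).$$
This gives efficiency. By the triangle inequality in $\ell^2$, it also shows that $(n\sum_i\hat\xi_i^2)^{1/2}-(n\sum_iu_i^4)^{1/2}\to0$ in probability.

It remains to note that $\frac n3\sum_iu_i^4\to\int_0^1\sigma_t^4dt$ in probability. Write $M=\int\sigma\,dW$, extending the space if necessary. The convergence is standard for bounded continuous $\sigma$ (Jacod and Protter, 2012, Theorem 3.4.1). It extends to finite quarticity by stopping and by approximation in $L^4(dt\times d\mathbb P)$, since
$$n\sum_i\mathbb E\Big(\int_{t_{i-1}}^{t_i}f\,dW\Big)^4\le K\,\mathbb E\int_0^1f_t^4\,dt.$$

For (iii), let $a>0$ be an exponent of the estimator on $\mathcal S(\lambda)$. Theorem 3.1(ii) gives $a\le\min\{1/2,1-\alpha/2\}$. Put $\alpha'=2-2a\in[1,2)$. By hypothesis the estimator also has exponent $a$ on $\mathcal L(\alpha')$. Proposition 3.3, applied to $(s,p,\alpha')$, forces
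$$a\le\frac{\tau(2-\alpha')}{2p-\alpha'}=\frac{\tau a}{p-1+a}.$$
This is equivalent to $a\le sp$. ∎

**Proof of Theorem 3.6.** Clearly (iii) implies (i).

Assume (i), and take $\lambda,\lambda'\in\Lambda$. Theorem 3.1(ii) gives $a(\lambda)\le\min\{1/2,\tau/(2p-2)\}$. Apply Proposition 3.3 to $(s,p,\alpha')$. Its first process belongs to $\mathcal S_2(\lambda')$ and its second to $\mathcal S_2(\lambda)$. Hence $\min\{a(\lambda),a(\lambda')\}\le\chi(s,p,\alpha')$, and (ii) follows.

Assume (ii), and fix $\lambda\in\Lambda$ and $0\le z\le a(\lambda)$. We claim that, with $\psi_n$ computed for $\lambda$,
$$\psi_n\big(n^{-w(z)}\vee r_n\big)\le2k^2n^{-z}.\tag{A.5}$$
By definition $w(z)\ge2z/(2-\alpha)$, and (3.5) with $\lambda'=\lambda$ gives $z\le1-\alpha/2$. So the first term of $\psi_n$ is at most $k^2n^{-z}$.

Next, if $a(\lambda')\ge z$, then (3.5) gives $z\le\tau(2-\alpha')/(2p-\alpha')$. This can be rewritten as
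$$z+(p-1)\frac{2z}{2-\alpha'}\le\tau.$$
Taking the supremum over $\lambda'$ gives $z+(p-1)w(z)\le\tau$. So the second term of $\psi_n$ is at most $n^{-z}$, and (A.5) holds.

Let $j^*=\lfloor a(\lambda)\log n\rfloor$. By Proposition 3.2, the event $\{\Theta_n\le k/4\}$ has probability at least $1-K/k$, uniformly over $\mathcal S_A(\lambda)$. On it, (A.5) gives
$$|\widehat C_n(\rho^{(l)})-V_n|\le\tfrac12k^3e^{-l}\qquad\text{for all }l\le j^*.$$
Therefore $\hat\jmath\ge j^*$, and (3.6) yields
$$|\widehat C_n(\hat\rho_n)-V_n|\le\tfrac32k^3e^{-j^*}\le5k^3n^{-a(\lambda)}.$$
Since $a(\lambda)\le\kappa(\lambda)\le\omega\wedge\frac12$, Lemma B.3 completes the proof of (iii). ∎

**Proof of Corollary 3.7.** For (i), let $\Lambda$ be the set of models on which $T_n$ has a positive exponent, and let $a(\lambda)$ be the supremum of those exponents. This supremum is finite by Theorem 3.1(ii), and is itself an exponent. Apply Theorem 3.6.

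For (ii), condition (3.5) holds with $a\equiv1/2$. Take $\rho_n=n^{-w(1/2)}\vee r_n$ and use (A.5), Proposition 3.2 and Lemma B.3. ∎

**Proof of Theorem 3.8.** All sample sizes in this proof belong to $\{2,4,8,\dots\}$, so the sample of size $n$ contains that of size $m\le n$.

*A selection rule.* Suppose we are given targets $Z_m$, statistics $\widetilde Z_{m,n}$ computed from the sample of size $n$, and compact intervals $I_m^j$, $j\ge1$, computed from the sample of size $m$. At stage $n$, call $j\le n$ *active* if
$$\operatorname{dist}(\widetilde Z_{m,n},I_m^j)\le1/\log n\qquad\text{for all }m\le n.$$
Intersect the active intervals $I_n^j$ in increasing order of $j$, skipping any that would make the intersection empty. Return the midpoint of the result, or $0$ if no index is active.

Call $j$ *correct* if $Z_m\in I_m^j$ for all $m$. Suppose that
$$\max_{m\le n}|\widetilde Z_{m,n}-Z_m|\le1/\log n\qquad\text{for all large }n.\tag{A.6}$$
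Then every correct index is eventually active, and every other index is eventually inactive. Fix a correct $j$. For large $n$, all active indices up to $j$ are correct. Their intervals all contain $Z_n$, so none is skipped. Hence the returned value lies in $I_n^j$ for all large $n$.

*Pilot estimates.* Let $\bar\rho_n=\exp(-\sqrt{\log n})$. By Proposition 3.2 and Lemma B.3, $\mathbb E|\widehat C_n(\bar\rho_n)-C_1|\le K\exp(-\sqrt{\log n}/K)$. Markov's inequality and the Borel–Cantelli lemma show that (A.6) holds a.s. for $Z_m=C_1$ and $\widetilde Z_{m,n}=\widehat C_n(\bar\rho_n)$.

Next, let $\widetilde Y^n$ be the partial sum process of the increments retained by $\widehat C_n(\bar\rho_n)$, and put $\widetilde V_{m,n}=\sum_l(\Delta_l^m\widetilde Y^n)^2$. If $\alpha<1$, then (A.2) and the second inequality in (A.3) give
$$\mathbb E\max_{m\le n}\big|\widetilde V_{m,n}^{1/2}-V_m^{1/2}\big|\le K\bar\rho_n^{-1/2}\psi_n(\bar\rho_n)\le K\exp(-\sqrt{\log n}/K).$$
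Also $\sup_mV_m<\infty$ a.s., by Lemma B.3. So when $\alpha<1$, (A.6) holds a.s. for $Z_m=V_m$ and $\widetilde Z_{m,n}=\widetilde V_{m,n}$.

*The estimator.* Consider the intervals with center $\widehat C_m(m^{-w}\vee r_m)$ and radius $Lm^{-a}$, for all positive rationals $w,a,L$. Let $T_n'$ be the output of the rule for these intervals and the pilots $\widetilde V_{m,n}$. Add to the list the intervals with center $T_m'$ and radius $Lm^{-1/2}\log^2m$. Let $T_n''$ be the output for the enlarged list and the pilots $\widehat C_n(\bar\rho_n)$. Set $T_n^\star=T_n'$ if $|T_n'-T_n''|\le n^{-1/2}\log^3n$, and $T_n^\star=T_n''$ otherwise.

Given $a<\chi$, choose a rational $w$ close enough to $2\tau/(2p-\alpha)$ that $\psi_m(m^{-w}\vee r_m)=O(m^{-a'})$ for some $a'>a$. By Proposition 3.2 and the Borel–Cantelli lemma,
$$\widehat C_m(m^{-w}\vee r_m)-V_m=O(m^{-a})\quad\text{a.s.}\tag{A.7}$$
If $a<\kappa$, Lemma B.3 similarly gives $V_m-C_1=O(m^{-a})$ a.s. So for each rational $a\in(0,\kappa)$, almost surely some interval of radius $Lm^{-a}$ is correct for the target $C_1$. Hence $T_n''-C_1=O(n^{-a})$ a.s. Since $|T_n^\star-T_n''|\le n^{-1/2}\log^3n$, this proves (i).

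Under the conditions of (ii), we have $\alpha<1$, and (A.7) holds with a rational $a>1/2$. The rule then gives $T_n'-V_n=o(n^{-1/2})$ a.s. By the last assertion of Lemma B.3, almost surely one of the intervals centered at $T_m'$ is correct for $C_1$. Thus $T_n''-T_n'=O(n^{-1/2}\log^2n)$, and $T_n^\star=T_n'$ for all large $n$. The central limit theorem for $V_n$ proves (ii). ∎

## Appendix B. Auxiliary results

We keep the notation of Appendix A. In Lemmas B.1–B.3, $X\in\mathcal S_A(\lambda)$. Put $H=6400A^2$ and define the $\mathcal F_{t_{i-1}}$-measurable variables
$$\beta_i=(2H+A)h+32\sum_{l=i-k}^{i-1}\xi_l.$$

**Lemma B.1.** $\displaystyle\sum_{i=1}^n\mathbb E\,(v_i-\beta_i)_+^p\le Kn^{-\tau}.$

*Proof.* We first show that the events
$$E_j=\big\{v_{j-1}\ge Hh,\quad v_{j-1}/2\le v_j\le2v_{j-1},\quad\xi_j\le v_{j-1}/16\big\}$$
satisfy
$$\mathbb P_{j-1}(E_j)\le\theta:=0.98.\tag{B.1}$$
Write $v=v_{j-1}$ and assume $v\ge Hh$. Since $\mathbb E_{j-1}(\Delta_j^n(X-M))^2\le4A^2h$, Chebyshev's inequality gives
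$$\mathbb P_{j-1}\big(|\Delta_j^n(X-M)|>\sqrt v/4\big)\le64A^2/H=0.01.$$
It therefore suffices to bound by $0.97$ the conditional probability $q$ of the event
$$E'=\{v/2\le v_j\le2v,\ |\Delta_j^nM|\le\sqrt v/2\}.$$
On $[t_{j-1},t_j]$, the process
$$\exp\Big(\frac{C_t-C_{t_{j-1}}}{2v}\Big)\cos\Big(\frac{M_t-M_{t_{j-1}}}{\sqrt v}\Big)$$
is a local martingale starting at 1. Stop it when $C_t-C_{t_{j-1}}$ exceeds $2v$. It is then bounded by $e$ in absolute value. On $E'$, its final value is at least $e^{1/4}\cos(1/2)>1.12$. Thus $1\ge1.12q-e(1-q)$, which gives $q<0.97$ and proves (B.1).

Now let $\gamma_j=\Delta_j^nG$ and $d_j=\gamma_j-\gamma_{j-1}$, and note that $|v_j-\gamma_j|\le Ah$. Fix $i$, put $i_0=(i-k-1)\vee0$, and define
$$R_j=\Big(\gamma_j-2Hh-32\sum_{i_0<l\le j}\xi_l\Big)_+,\qquad i_0\le j\le i-1.$$
We claim that
$$R_j\le R_{j-1}\mathbf 1_{E_j}+4|d_j|,\qquad i_0<j\le i-1.\tag{B.2}$$
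We always have $R_j\le R_{j-1}+|d_j|$, so it is enough to show that $R_j>4|d_j|$ implies $E_j$. If $R_j>4|d_j|$, then
$$v_j>(2H-A)h+32\xi_j+4|d_j|.$$
Hence $|v_j-v_{j-1}|\le|d_j|+2Ah\le v_j/4$, so that $\frac34v_j\le v_{j-1}\le\frac54v_j$. The three conditions defining $E_j$ follow, and (B.2) is proved.

Write $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$. Since $R_{j-1}$ is $\mathcal F_{t_{j-1}}$-measurable, (B.1) and (B.2) give
$$\|R_j\|_p\le\theta^{1/p}\|R_{j-1}\|_p+4\|d_j\|_p.$$
Moreover, $(v_i-\beta_i)_+\le R_{i-1}+|d_i|$ and $R_{i_0}\le|\gamma_{i_0}|$, with $\gamma_0=0$. Iterating, we get
$$\|(v_i-\beta_i)_+\|_p\le K\sum_{l=0}^{i-1}\theta^{l/p}\|d_{i-l}\|_p+\theta^{k/p}\|\gamma_{i_0}\|_p.$$
Young's convolution inequality and the bound $\|\gamma_{i_0}\|_p^p\le n^{p-1}\sum_j\|d_j\|_p^p$ now yield
$$\sum_i\mathbb E(v_i-\beta_i)_+^p\le K(1+n^p\theta^k)\sum_j\mathbb E|d_j|^p.$$
The result follows from (2.3) and $k\gg\log n$. ∎

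**Lemma B.2.** $\displaystyle\mathbb E\sup_{r_n\le\rho\le1}\ \rho^{p-1}\sum_{i=1}^n(M_i^*)^2\mathbf 1_{\Gamma_i}\le Kn^{-\tau}.$

*Proof.* Let $S_i=\inf\{t\ge t_{i-1}:C_t-C_{t_{i-1}}\ge\beta_i\}\wedge t_i$, and put
$$M_i'=\sup_{t_{i-1}\le t\le S_i}|M_t-M_{t_{i-1}}|,\qquad M_i''=\sup_{S_i\le t\le t_i}|M_t-M_{S_i}|.$$
These variables do not depend on $\rho$, and $M_i^*\le2(M_i'\vee M_i'')$. We have $B_i^2\ge\rho$ and, for large $n$, $B_i^2\ge k\beta_i/32$. Therefore, for $r_n\le\rho\le1$,
$$\rho^{p-1}(M_i^*)^2\mathbf 1_{\Gamma_i}\le4(M_i')^2\mathbf 1_{\{(M_i')^2\ge k\beta_i/2048\}}+K(M_i'')^{2p}.$$

The exponential martingale inequality gives $\mathbb P_{i-1}(M_i'\ge x)\le2e^{-x^2/(2\beta_i)}$. So the first term has conditional mean at most $K\beta_ie^{-k/K}$. Since $\sum_i\mathbb E\beta_i\le Kk$, these terms contribute at most $Kke^{-k/K}\le Kn^{-\tau}$.

By BDG, $\mathbb E(M_i'')^{2p}\le K\mathbb E(v_i-\beta_i)_+^p$. Lemma B.1 finishes the proof. ∎

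**Lemma B.3.** *Let $\omega=\min\{\tau/p,\ \tau/(2p-2)\}$. Then*
$$\mathbb E|V_n-C_1|\le Kn^{-(\omega\wedge1/2)},$$
*with an additional factor $\log n$ if $\omega=1/2$. If $\omega>1/2$, then $X$ has finite quarticity. If $X$ has finite quarticity, then $V_n-C_1=O(n^{-1/2}\log^2n)$ a.s. along the powers of 2.*

*Proof.* By (A.1) and the Cauchy–Schwarz inequality, $\mathbb E|V_n-\sum_i(\Delta_i^nM)^2|\le K\sqrt h$. Writing $Z^t$ for a process $Z$ stopped at $t$, put
$$D_t=\sum_i\big[(\Delta_i^nM^t)^2-\Delta_i^nC^t\big],\qquad Q_t=\sum_i(\Delta_i^nC^t)^2.$$
For a stopping time $S$, the summands of $D_S$ are martingale differences, so BDG gives $\mathbb ED_S^2\le K\mathbb EQ_S$. The process $Q$ is continuous, adapted and increasing. Lenglart's moment inequality (Revuz and Yor, 1999, Proposition IV.4.7) therefore gives
$$\mathbb E|D_1|\le K\,\mathbb E\sqrt{Q_1}.\tag{B.3}$$

Let $v^{(m)}$, $\gamma^{(m)}$ and $d^{(m)}$ be the vectors with entries $\Delta_i^mC$, $\Delta_i^mG$ and $\Delta_i^mG-\Delta_{i-1}^mG$. Write $|\cdot|_q$ for the $\ell^q$ norm. We claim that
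$$\mathbb E|d^{(m)}|_2\le Km^{-\omega}.\tag{B.4}$$
For $p\le2$, this follows from $|d^{(m)}|_2\le|d^{(m)}|_p$ and (2.3). For $p>2$, use $|d^{(m)}|_1\le2(C_1+A)$ and Hölder's inequality in the form
$$\mathbb E|d^{(m)}|_2^2\le\big(\mathbb E|d^{(m)}|_1\big)^{\frac{p-2}{p-1}}\big(\mathbb E|d^{(m)}|_p^p\big)^{\frac1{p-1}}.$$

The identity $2(x^2+y^2)=(x+y)^2+(x-y)^2$ gives
$$\sqrt{2m}\,|\gamma^{(2m)}|_2\le\sqrt m\,|\gamma^{(m)}|_2+\sqrt m\,|d^{(2m)}|_2.$$
Since $\sqrt m\,|v^{(m)}-\gamma^{(m)}|_2\le A$, iteration and (B.4) show that
$$\mathbb E\sqrt m\,|v^{(m)}|_2\le K\sum_{l=0}^j2^{l(1/2-\omega)}\qquad\text{for }m=2^j.\tag{B.5}$$
Choose $m=2^j$ with $m\le n<2m$. Each interval of the $n$-grid overlaps at most two intervals of the $m$-grid, and each interval of the $m$-grid overlaps at most three of the $n$-grid. As $C$ is increasing, $Q_1\le6|v^{(m)}|_2^2$. Now (B.3) and (B.5) prove the first assertion.

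The dyadic difference quotients of $C$ form a martingale on $[0,1]$ with Lebesgue measure. Their $L^2$ norms are $\sqrt m\,|v^{(m)}|_2$, and these increase with $m$. If $\omega>1/2$, they are a.s. bounded by (B.5). The martingale then converges in $L^2$, and its limit is a square-integrable density of $C$.

Finally, suppose the quarticity is finite. Let $S$ be the first time at which $\int_0^t\sigma_u^4du$ reaches $L$, with $S=1$ if there is none. Then $Q_S\le Lh$, so $\mathbb E|D_S|\le K\sqrt{Lh}$. Markov's inequality and the Borel–Cantelli lemma give the last assertion on $\{S=1\}$. Let $L\to\infty$. ∎

**Lemma B.4.** *Fix a smooth $\phi\ge0$ supported in $(0,1)$ with integral one. For nonnegative random weights $q_1,\dots,q_n$, put*
$$g_t=n\sum_{i=1}^nq_i\,\phi(nt-i+1),\qquad G_t=\int_0^tg_u\,du.$$
*Suppose that $\sum_i\mathbb Eq_i^p\le\delta n^{-\tau}$. If $s<0$, suppose also that $\sum_l\mathbb E(\Delta_l^mG)^p\le\delta m^{-\tau}$ for all $m<n$. Then the left side of (2.3) is at most $K\delta m^{-\tau}$ for every $m\ge1$.*

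*Proof.* The bumps have disjoint supports, so
$$\mathbb E\int_0^1|g_t|^pdt\le K\delta n^{p-1-\tau},\qquad\mathbb E\int_0^1|g_t'|^pdt\le K\delta n^{2p-1-\tau}.$$
By (2.4), the left side of (2.3) is therefore at most
$$K\delta\,m^{-\tau}\min\big\{(m/n)^{sp},\ (n/m)^{2p-1-\tau}\big\}.$$
Since $\tau\le p\le2p-1$, the minimum is at most 1 when $m\ge n$. It is also at most 1 when $m<n$ and $s\ge0$. In the remaining case, bound the left side of (2.3) by $2^p\sum_l\mathbb E(\Delta_l^mG)^p$. ∎
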